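# Preparing macroscopic singlet states with the optimal number of feedback rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how quickly quantum non-demolition (QND) measurements and global optical pumping can bring $N$ spin-$j$ atoms into a many-body singlet state. Without losses, $k$ rounds starting from the completely mixed state give a squeezing parameter $\xi_s^2=O(N^{-1+2^{-k}})$. From any initial state, a singlet population $1-\varepsilon$ is reached in $\log_2\log_2N+O(\log\frac1\varepsilon)$ rounds. We use no post-selection, no addressing of subensembles and no Gaussian approximation for the atoms. We prove matching lower bounds, including the coefficient of $\log_2\log_2N$. For spin-$\frac12$ atoms, these cover every feedback that acts on the atoms identically and independently. With losses, repeated weak rounds improve on the values predicted in [G. Tóth and M. W. Mitchell, New J. Phys. 12, 053007 (2010)] for the same optical depth.

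## 1. Introduction

States with zero total angular momentum combine large-scale entanglement with insensitivity to homogeneous magnetic fields. This makes them attractive for gradient magnetometry [1,2]. Tóth and Mitchell proposed to approach them by QND measurements of the three collective spin components, followed by incoherent feedback or post-selection [1]. For spin-1 atoms in the completely mixed state, their Gaussian model gives $\xi_s^2=0.32$ without losses, and $0.54$ to $0.74$ with realistic losses. Squeezing of this kind has since been observed in cold [3] and hot [4] gases. Behbood *et al.* demonstrated feedback by optical pumping and found that two rounds do better than one [5].

Other proposals get closer to a true singlet by using operations that distinguish between the spins. Yao's dynamic polarization scheme gives a total variance of order one and a singlet population of about 20%, independently of $N$ [6]. Ilo-Okeke *et al.* combine projective measurements with rotations of half of the atoms, and show numerically that this converges deterministically to a singlet [7]. There are related schemes for two ensembles [8] and for two nuclear species coupled to a central spin [9]. For a different target, the Dicke state, $O(\log N)$ adaptive collective measurements are known to suffice on average [10]. We know of no comparable theorem for the singlet, and of no lower bound on the number of rounds.

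Two questions thus remain. Are the global operations of Ref. [1] sufficient to obtain the singlet itself, rather than a squeezed state with a tiny singlet population? If they are, how many rounds of feedback are necessary?

In this paper, we answer both questions. Let $k_{\min}$ be the least number of feedback steps that take a separable state to a singlet population of at least $1-\varepsilon$, using the operations specified in Section 3.3. For integer $Nj$, $N\ge10j+11$ and $0<\varepsilon\le\frac12$, we prove

$$
\log_2\log_2N+c_j\ln\tfrac1\varepsilon-C_j\;\le\;k_{\min}\;\le\;\log_2\log_2N+C_j\ln\tfrac1\varepsilon, \tag{1}
$$

where the positive constants depend only on $j$. The cycle of three-axis measurement and pumping is taken from Refs. [1,5]. So is the observation that pumping adds a variance proportional to the displacement. Our contributions are a schedule with provably doubly exponential convergence, a final stage that reaches the singlet at a rate independent of $N$, and the proof of optimality.

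Section 2 introduces the figures of merit. Section 3 presents the procedure, analyzes it without losses, shows that it is optimal, and then adds losses. Two longer derivations are given in the Appendices.

## 2. Quantifying the closeness to a singlet state

Let $\mathbf J=\sum_{i=1}^N\mathbf j^{(i)}$, with $N\geq2$ and $\hbar=1$. We assume that $Nj$ is an integer, since otherwise there is no singlet. The squeezing parameter is

$$
\xi_s^2:=\frac{(\Delta J_x)^2+(\Delta J_y)^2+(\Delta J_z)^2}{Nj}\le\frac{V}{Nj},\qquad V:=\langle\mathbf J^2\rangle . \tag{2}
$$

Equality holds if $\langle\mathbf J\rangle=0$, which is the setting of Ref. [1]. Separable states have $\xi_s^2\ge1$, and $N\xi_s^2$ bounds the number of unentangled atoms [1,11]. For the completely mixed state, $V=V_T:=Nj(j+1)$.

Let $P_S$ project onto total spin $S$. We will also need

$$
F:=\langle P_0\rangle,\qquad D:=\sum_S(2S+1)P_S,\qquad D^2=4\mathbf J^2+1 . \tag{3}
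$$

The singlet population $F$ is a much more demanding figure of merit than $\xi_s^2$. For example, a state with $S\approx N^{1/4}$ has $\xi_s^2\to0$ for large $N$, but $F=0$. Unless stated otherwise, expectation values include the average over all measurement outcomes.

## 3. Decreasing the total spin

### 3.1 Outline of the procedure

Besides global rotations, we use two operations. The first is a QND pulse that measures $J_l$ with resolution $\sigma$. Its Kraus operator for the outcome $m$ is

$$
K_m=(2\pi\sigma^2)^{-1/4}\exp\!\left[-\frac{(J_l-m)^2}{4\sigma^2}\right]. \tag{4}
$$

This is the measurement of Ref. [1] for a bright probe, with $\sigma^2=Nj/(2\kappa^2)$ in terms of the coupling constant $\kappa$ used there. The limit $\sigma\to0$ is a von Neumann measurement.

Rotations and QND pulses commute with $\mathbf J^2$, so on average they cannot decrease $V$. This is done by the second operation, which applies to every atom the *reset channel*

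$$
\Lambda(\varrho)=(1-p)\varrho+p\,\chi , \tag{5}
$$

where $\chi$ is a single-atom state. We need two instances of it.

- *Pumping by $-\mathbf b$:* here $\chi$ is fully polarized opposite to the vector $\mathbf b$, and $p=|\mathbf b|/(Nj+|\mathbf b|)$. This is our model of optical pumping.
- *Depolarization:* here $\chi$ is completely mixed.

Every round begins with a uniformly random global rotation and contains at most one feedback step (5). There are two kinds of rounds.

In a **cooling round**, we measure $J_x$, $J_y$ and $J_z$ with resolution $\sigma$, obtaining $\mathbf m=(m_1,m_2,m_3)$. We then pump by $-g\mathbf m$. Without losses, the gain is $g=1$.

In a **finishing round**, we make a von Neumann measurement of $J_z$ with outcome $M$. Let $h:=(j+1)N/(N-1)$.

- If $|M|>h$, we pump by $-\mathrm{sgn}(M)(|M|-h)\,\mathbf e_z$.
- If $|M|=1$, we apply a weak *kick*. For $j=\frac12$, this is pumping by $-M\mathbf e_z/20$. For $j>\frac12$, it is depolarization with $p=2/N$, applied with probability $1/[64j(j+1)]$.
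- Otherwise, we do nothing.

The cooling rounds bring $V$ down to a constant. The finishing rounds leave singlets untouched and transfer the remaining population into them.

### 3.2 Lossless case

We start with the effect of the feedback. Let $\Lambda_N^\dagger$ be the adjoint of $\Lambda^{\otimes N}$, and set $q=1-p$ and $\mathbf t=\mathrm{Tr}(\chi\,\mathbf j)$. We have $\mathbf J^2=V_T+\sum_{i\ne i'}\mathbf j^{(i)}\cdot\mathbf j^{(i')}$, and in the sum each $\mathbf j^{(i)}$ is mapped to $q\mathbf j^{(i)}+p\mathbf t$. Hence

$$
\Lambda_N^\dagger(\mathbf J^2)=|q\mathbf J+Np\,\mathbf t|^2+(1-q^2)V_T-2qp\,\mathbf t\cdot\mathbf J-Np^2|\mathbf t|^2 . \tag{6}
$$

For depolarization, this is $q^2\mathbf J^2+(1-q^2)V_T$. For pumping, $Np\,\mathbf t=-q\mathbf b$ and $Njp=q|\mathbf b|$, so

$$
\begin{aligned}
\Lambda_N^\dagger(\mathbf J^2)&=q^2\left[\left(1-\tfrac1N\right)|\mathbf J-\mathbf b|^2+\tfrac1N\mathbf J^2\right]+q(1+q)(j+1)|\mathbf b|\\
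&\le\left(1-\tfrac1N\right)|\mathbf J-\mathbf b|^2+\tfrac1N\mathbf J^2+2(j+1)|\mathbf b| .
\end{aligned}\tag{7}
$$

We now show that *a cooling round takes the square root of $V$*. More precisely, if $V\le v$ with $v\ge1$, then after a round with $\sigma^2=\sqrt{v/12}$ we have

$$
V'\le a\sqrt v,\qquad a:=4j+5 . \tag{8}
$$

To prove this, note that $\int mK_m^2\,dm=J_l$ and $\int m^2K_m^2\,dm=J_l^2+\sigma^2$. Averaged over $m$, a pulse multiplies the coherence between the eigenvalues $M$ and $M'$ of $J_l$ by $e^{-(M-M')^2/8\sigma^2}$. It therefore acts as a rotation about the axis $l$ by a Gaussian random angle. In particular, it multiplies the other two spin components by $\lambda:=e^{-1/8\sigma^2}$.

After the initial random rotation, the state is rotationally invariant. The averaged pulses leave such a state unchanged, so each pulse acts on a state with $\langle J_l^2\rangle=V/3$. The $i$th pulse is followed by $3-i$ pulses along orthogonal axes. With $J_i$ evaluated after all three pulses, we obtain

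$$
\langle m_i^2\rangle=\tfrac V3+\sigma^2,\qquad\langle m_iJ_i\rangle=\lambda^{3-i}\,\tfrac V3 . \tag{9}
$$

Using $1-\lambda^n\le n/(8\sigma^2)$, it follows that

$$
\langle|\mathbf J-\mathbf m|^2\rangle=\tfrac23(2-\lambda-\lambda^2)V+3\sigma^2\le\frac{v}{4\sigma^2}+3\sigma^2=\sqrt{3v}. \tag{10}
$$

The two terms are the back-action and the readout noise, and our choice of $\sigma$ balances them.

For the other terms in (7), we have $\langle|\mathbf m|\rangle\le\sqrt{v+3\sigma^2}\le1.37\sqrt v$. Since $V\le(Nj+\frac12)^2$, we also have $V/N\le(j+\frac14)\sqrt v$. Thus $V'\le[\sqrt3+j+\frac14+2.74(j+1)]\sqrt v$, which proves (8).

Starting from a bound $v_0\ge1$ on $V$, we iterate with $v_{k+1}=a\sqrt{v_k}$. After $k$ rounds,

$$
Nj\,\xi_s^2\le V\le v_k=a^2\left(v_0/a^2\right)^{2^{-k}}. \tag{11}
$$

For the completely mixed state, $v_0=V_T$ gives $\xi_s^2=O(N^{-1+2^{-k}})$. For $N=10^6$ and $j=1$, as in Ref. [1], the bounds on $\xi_s^2$ after one, two and three rounds are $1.3\times10^{-2}$, $1.1\times10^{-3}$ and $2.9\times10^{-4}$.

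For an arbitrary initial state, we can take $v_0=(Nj+\frac12)^2$. Assume now that $N\ge10j+11$. Then $v_0\le N^4$, and

$$
V\le2a^2\quad\text{after}\quad\lceil\log_2\log_2v_0\rceil\le\log_2\log_2N+3\quad\text{rounds.} \tag{12}
$$

At this point we switch to finishing rounds. In Appendix A, we find $A,\omega>0$, depending only on $j$, such that the channel $\Phi$ of one finishing round satisfies

$$
\Phi^\dagger(W)\le(1-\omega)W,\qquad W:=\mathbf J^2+A(1-P_0). \tag{13}
$$

Note that $W\ge(A+2)(1-P_0)$. Hence, after $k'$ finishing rounds,

$$
Nj\,\xi_s^2\le(2a^2+A)\,e^{-\omega k'},\qquad1-F\le\frac{2a^2+A}{A+2}\,e^{-\omega k'} . \tag{14}
$$

Equations (12) and (14) prove the upper bound in (1), for every initial state.

For $j=\frac12$, the explicit result is $1-F\le10\,e^{-k'/430}$. We have not optimized the constants, and our bound on $\omega$ is considerably weaker for $j>\frac12$.

For $j=\frac12$, we can also identify the final state. The procedure commutes with permutations of the atoms, and these act irreducibly on the singlet subspace by Schur–Weyl duality. Every permutationally invariant initial state therefore converges to $P_0/\mathrm{Tr}P_0$, which is the target state of Refs. [1,2].

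Finally, the finishing rounds do not need infinitely strong pulses. Suppose that we use (4) and round $m$ to the nearest integer. If the Gaussian pointer state were truncated to $|m-M|<\frac12$ and normalized, this would be exactly a von Neumann measurement. The truncation changes the pointer state by at most $2e^{-1/16\sigma^2}$ in norm, which bounds the error per round in trace distance. Hence $\sigma^{-2}=O(\log(k'/\varepsilon))$ is sufficient.

### 3.3 Optimality of the number of rounds

We compare our procedure with all protocols of the following form.

- The initial state is separable.
- There are $k$ feedback steps $\Lambda^{\otimes N}$. For $j=\frac12$, $\Lambda$ is *any* single-atom channel. For $j>\frac12$, it is any reset channel (5).
- Before, between and after these steps, any operations or measurements are allowed whose Kraus operators commute with $\mathbf J^2$.
- All choices may be random and may depend on earlier outcomes. No run is discarded.

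The third item includes unlimited QND pulses, rotations, collective twisting, and even a direct measurement of $\mathbf J^2$. We claim that there is a constant $R\ge1$, depending only on $j$, such that every such protocol obeys

$$
4V+1\ge(4R)^{-4}N^{2^{-k}},\qquad F\le4R\,N^{-2^{-k-2}} . \tag{15}
$$

The reason is that one feedback step is unlikely to take a total spin $S$ far below $\sqrt S$. Let $\Pi_y$ project onto $D\le y$. Appendix B shows that, for all $y>0$ and every allowed $\Lambda$,

$$
\Lambda_N^\dagger(\Pi_y)\le\min\{1,RyD^{-1/2}\},\qquad\Lambda_N^\dagger(1-P_0)\ge c\,(1-P_0), \tag{16}
$$

where $0<c\le\frac12$ depends only on $j$. It also shows that separable states satisfy

$$
\langle\Pi_y\rangle\le\min\{1,RyN^{-1/2}\},\qquad1-F\ge c . \tag{17}
$$

For $0<s<1$, we have

$$
D^{-s}=\int_0^\infty sy^{-s-1}\Pi_y\,dy,\qquad\int_0^\infty sy^{-s-1}\min\{1,y/y_0\}\,dy=\frac{y_0^{-s}}{1-s}.
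$$

Hence (16) and (17) imply

$$
\Lambda_N^\dagger(D^{-s})\le\frac{R^s}{1-s}D^{-s/2},\qquad\langle D^{-s}\rangle_{\rm sep}\le\frac{R^s}{1-s}N^{-s/2}. \tag{18}
$$

The first inequality holds for every allowed $\Lambda$, so it also holds when $\Lambda$ is chosen adaptively. The operations between the feedback steps conserve the average of every function of $D$. We apply (18) backwards from the last step, with $s=\frac12,\frac14,\dots$, and use $\prod_{i\ge1}(1-2^{-i})\ge\frac14$. This gives

$$
\langle D^{-1/2}\rangle\le N^{-2^{-k-2}}\prod_{i=1}^{k+1}\frac{R^{2^{-i}}}{1-2^{-i}}\le4R\,N^{-2^{-k-2}} . \tag{19}
$$

Now (15) follows from Jensen's inequality $\langle D^2\rangle\ge\langle D^{-1/2}\rangle^{-4}$ and from $P_0\le D^{-1/2}$.

Comparing (11) with (15), the best squeezing with $\langle\mathbf J\rangle=0$ scales, for fixed $k$ and large $N$, as

$$
\xi_s^2=\Theta\!\left(N^{-1+2^{-k}}\right). \tag{20}
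$$

(In our procedure, a final random rotation ensures $\langle\mathbf J\rangle=0$.) Moreover, with any fixed number of feedback steps, $F$ tends to zero as $N$ grows.

It remains to derive the lower bound in (1). Define

$$
k_0:=\max\left\{0,\ \lfloor\log_2\log_2N-\log_2\log_2(8R)\rfloor-2\right\}.
$$

By (15) and (17), $1-F\ge c$ after any number $k\le k_0$ of steps. By (16), each further step multiplies $1-F$ by at least $c$. For $\varepsilon<c$, we therefore need

$$
k\ge k_0-1+\frac{\ln(1/\varepsilon)}{\ln(1/c)} . \tag{21}
$$

For $c\le\varepsilon\le\frac12$, the term $\ln(1/\varepsilon)$ is bounded, and (15) alone gives $k\ge\log_2\log_2N-\log_2\log_2(8R)-2$. This completes the proof of (1).

### 3.4 Model including losses

We adopt the loss model of Ref. [1]. After each QND pulse, every atom is depolarized with probability $\eta=Q\kappa^2/\alpha$. Here $\alpha$ is the resonant optical depth, and $Q=\frac89$ for the spin-1 transition considered there. We repeat cooling rounds with fixed $\kappa$ and $g$.

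Let $u=1-\eta$, and suppose that $V\le V_T$ and $0\le g\le2u^3\lambda^2$. Then one round gives $V'\le\theta V+\beta$, with

$$
\begin{aligned}
\theta&=u^6-2gu^3\lambda^2+g^2,\\
\beta&=(1-u^6)V_T+3g^2\sigma^2+V_T/N+2(j+1)g\sqrt{V_T+3\sigma^2}.
\end{aligned}\tag{22}
$$

Indeed, depolarization preserves rotational invariance and multiplies $\mathbf J$ by $u$. By (6), after $i$ pulses $\langle\mathbf J^2\rangle$ equals $V_i=u^{2i}V+(1-u^{2i})V_T$, which lies between $V$ and $V_T$. Equation (9) becomes

$$
\langle m_i^2\rangle=\tfrac13V_{i-1}+\sigma^2,\qquad\langle m_iJ_i\rangle=\tfrac13u^{4-i}\lambda^{3-i}V_{i-1}.
$$

Hence $\langle|\mathbf J-g\mathbf m|^2\rangle\le V_3-(2gu^3\lambda^2-g^2)V+3g^2\sigma^2$. Inserting this into (7) gives (22).

We have $0\le\theta<1$. If $\beta/(1-\theta)\le V_T$, the condition $V\le V_T$ persists from round to round. Starting from the completely mixed state, $k$ rounds then give

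$$
Nj\,\xi_s^2\le\frac{\beta}{1-\theta}+\theta^kV_T . \tag{23}
$$

The table evaluates these formulas for $N=10^6$, $j=1$, $\kappa=\frac12$ and $g=0.07$.

| $\alpha$ | $\theta$ | $\beta/Nj$ | Bound on $\xi_s^2$ for $k=40$ | $\xi_s^2$ in Ref. [1] |
|---|---|---|---|---|
| 50 | 0.8404 | 0.0829 | 0.53 | 0.74 |
| 75 | 0.8485 | 0.0655 | 0.44 | 0.61 |
| 100 | 0.8526 | 0.0567 | 0.39 | 0.54 |

Our bounds include the back-action and the noise of the feedback, both of which are neglected in the last column.

At these optical depths, the improvement is by a constant factor. Reaching $F\approx1$ is much more demanding. A pulse depolarizes $N\eta=QN^2j/(2\alpha\sigma^2)$ atoms on average, and the sum of this quantity over all pulses bounds the trace distance to the lossless result. Thus (14) carries over when $\alpha\gg N^2$, up to logarithmic factors. This points to small ensembles in high-cooperativity cavities, or to other systems with nearly lossless collective readout.

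## 4. Conclusions

We have shown that collective QND measurements and global incoherent feedback suffice to prepare a many-body singlet deterministically, for any atomic spin and any initial state. Each cooling round reduces the total spin to about its square root, and no allowed feedback step can do substantially better. This gives the squeezing law (20) and the number of rounds (1). With losses, the same calculation gives rigorous bounds below the values of Ref. [1].

Our lower bound does not cover feedback that addresses subensembles or, for $j>\frac12$, general single-atom channels. It would be interesting to know whether either can overcome the $\log_2\log_2N$ law. The best rate for the finishing stage and the ultimate limit at a given optical depth also remain open.

## Appendix A. Convergence of the finishing rounds

We prove (13) by a drift argument of the Foster–Lyapunov type [12]. Because of the initial random rotation, $\Phi^\dagger(W)$ is rotationally invariant and commutes with $\mathbf J^2$. It is therefore enough to check (13) on states with a definite total spin $S$.

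For such a state, $M$ is uniformly distributed on $\{-S,\dots,S\}$, and the measurement does not change $S$. For $S=0$ no feedback is applied, and both sides of (13) vanish. Let $S\ge1$ from now on.

The assumption $N\ge10j+11$ gives $1-\frac1N\ge\frac{15}{16}$ and $j+1<h\le j+1.1$. By (7), pumping by $-\mathrm{sgn}(M)\,b\,\mathbf e_z$ with $b\geq0$ changes $\langle\mathbf J^2\rangle$ by at most

$$
\left(1-\tfrac1N\right)\left[b^2-2b(|M|-h)\right]. \tag{A1}
$$

An integer $|M|>j+1$ is at least $j+\frac32$, and so exceeds $h$. For such an outcome, the choice $b=|M|-h$ lowers $\langle\mathbf J^2\rangle$ by at least $\frac{15}{16}(|M|-j-1.1)^2$.

Below we show that the kick has two properties:

1. It raises $\langle\mathbf J^2\rangle$ by at most $\frac1{16}$.
2. If $1\le S\le j+1$, it produces a singlet with probability at least $\gamma>0$, where $\gamma$ depends only on $j$.

Fix $A\ge1/(8\gamma)$. Each nonzero value of $|M|$ has probability $2/(2S+1)$. Hence $\langle W\rangle$ decreases by at least

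$$
\delta_S=\frac{2}{2S+1}\times
\begin{cases}\frac1{16},&1\le S\le j+1,\\[2pt] \Gamma_S-\frac1{16},&S>j+1,\end{cases}
\qquad\Gamma_S:=\frac{15}{16}\sum_{j+1<M\le S}(M-j-1.1)^2 . \tag{A2}
$$

In the second case $\Gamma_S\ge0.15$, so every $\delta_S$ is positive. Also, $\delta_S/S^2\to\frac5{16}$ for large $S$. Thus (13) holds with

$$
\omega:=\inf_{S\ge1}\frac{\delta_S}{S(S+1)+A}>0, \tag{A3}
$$

which does not depend on $N$.

To verify property 2, we need the spin $\mathbf J'$ that remains when $r$ randomly chosen atoms are removed. Each pair of atoms survives with probability $(N-r)(N-r-1)/[N(N-1)]$. Averaged over the choice,

$$
\langle\mathbf J'^2\rangle=\frac{(N-r)(N-r-1)}{N(N-1)}S(S+1)+\frac{r(N-r)}{N-1}j(j+1)\le S(S+1)+rj(j+1). \tag{A4}
$$

We denote the corresponding spin quantum number by $S'$.

### A.1 The $j=\frac12$ case

Property 1 follows from (A1) with $b=\frac1{20}$, $|M|=1$ and $h\le1.6$.

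For property 2 we have $S=1$, and by symmetry we can take $M=1$. Since $p=1/(10N+1)$, exactly one atom is reset with probability $Np(1-p)^{N-1}\ge0.089$. By (A4), the other atoms have $\langle\mathbf J'^2\rangle\le\frac{11}4$. As $S'(S'+1)$ is either $\frac34$ or at least $\frac{15}4$, the value $S'=\frac12$ has probability at least $\frac13$.

In that case $M=1$ forces $J_z'=+\frac12$. Adding the reset atom in the state $|-\frac12\rangle$ gives a singlet with probability $\frac12$. We can therefore take $\gamma=0.089/6$ and $A=9$.

The ratio in (A3) is $\frac1{264}$ for $S=1$ and $\frac7{3000}$ for $S=2$. For $S\ge3$, we use $\Gamma_S-\frac1{16}\ge\frac12\Gamma_S$ and bound the sum by an integral. The ratio is then at least $\frac5{16}(S-1.6)^3/[(2S+1)(S^2+S+9)]$. This expression increases with $S$ and exceeds $\frac1{200}$ at $S=3$. Hence $\omega>\frac1{430}$.

### A.2 The $j>\frac12$ case

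By (6), depolarization with $p=2/N$ raises $\langle\mathbf J^2\rangle$ by at most $2pV_T=4j(j+1)$. It is applied with probability $1/[64j(j+1)]$, which gives property 1.

When it is applied, exactly two atoms are depolarized with probability

$$
\binom N2p^2(1-p)^{N-2}\ge2\left(1-\tfrac1N\right)e^{-2}\ge\tfrac14 .
$$

For $S\le j+1$, (A4) gives $\langle\mathbf J'^2\rangle\le(j+1)(3j+2)$. Here $S'$ is an integer, and $S'\ge2j+1$ implies $S'(S'+1)\ge(j+1)(4j+2)$. By Markov's inequality, $S'\le2j$ with probability at least $j/(4j+2)$.

For each $S'\le2j$, two completely mixed atoms have total spin $S'$ with probability $(2S'+1)/(2j+1)^2$. A completely mixed spin $S'$ forms a singlet with an independent spin $S'$ with probability $(2S'+1)^{-2}$, whatever the state of the latter. Since $2S'+1\le4j+1$, property 2 holds with

$$
\gamma=\frac1{64j(j+1)}\cdot\frac14\cdot\frac j{4j+2}\cdot\frac1{(4j+1)(2j+1)^2}. \tag{A5}
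$$

## Appendix B. Limits on a single feedback step

We prove (16) and (17). The eigenvalues of $D$ are odd integers, so it suffices to take $y=2L+1$ with an integer $L\ge0$. For every direction $\mathbf n$, the projector $\Pi_y$ is bounded by the projector onto $|J_{\mathbf n}|\le L$. We can thus work with the statistics of a single spin component.

### B.1 Sums of independent variables

Let $X=\sum_{i=1}^NX_i$, with independent $X_i\in\{-j,\dots,j\}$. Let $x_i^*$ be a most probable value of $X_i$, and define

$$
w_i=\Pr(X_i\ne x_i^*),\qquad w=\sum_iw_i,\qquad M^*=\sum_ix_i^* .
$$

For such variables, the Kolmogorov–Rogozin inequality [13] states that

$$
\max_x\Pr(X=x)\le C_0/\sqrt w, \tag{B1}
$$

with an absolute constant $C_0$, which we take to be at least 1. We need three consequences of it.

First, if $M^*\ne0$, then

$$
\Pr(|X|\le L)\le R_1y/\sqrt{|M^*|},\qquad R_1:=C_0\sqrt{8j}. \tag{B2}
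$$

For $w\ge|M^*|/(8j)$ this follows from (B1), and for $L>|M^*|/2$ the right-hand side exceeds one. In the remaining case, $|X|\le L$ requires at least $|M^*|/(4j)$ of the $X_i$ to differ from $x_i^*$. Their number has mean $w<|M^*|/(8j)$ and variance at most $w$. By Chebyshev's inequality, the probability is at most $8j/|M^*|$. A probability is at most its own square root, so (B2) follows.

Second, if $M^*\ne0$, then

$$
\Pr(X\ne0)\ge c_1:=e^{-4(2j+1)C_0^2}. \tag{B3}
$$

For $w\ge4C_0^2$, (B1) gives the stronger bound $\frac12$. Otherwise, we use $1-w_i\ge1/(2j+1)$ to obtain $\Pr(X=M^*)\ge\prod_i(1-w_i)\ge e^{-(2j+1)w}\ge c_1$.

Third, if $\sum_i\mathrm{Var}X_i\ge Nj/6$, then

$$
\Pr(|X|\le L)\le C_0\sqrt{24j}\;y/\sqrt N,\qquad\Pr(X\ne0)\ge1/(24j). \tag{B4}
$$

Indeed, $\mathrm{Var}X_i\le4j^2w_i$ gives $w\ge N/(24j)$, and (B1) yields the first bound. Conditioning on all variables except $X_i$ shows that $\Pr(X\ne0)\ge w_i$ for every $i$, which yields the second.

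### B.2 Separable states and reset channels

In any state of one atom, the variances of $j_x$, $j_y$ and $j_z$ add up to at least $j$. For a pure product state, some axis therefore has a total variance of at least $Nj/3$. Equation (B4) gives (17) for this state, and linearity extends it to all separable states.

Now consider a reset channel followed by a measurement of $j_{\mathbf n}$ on each atom. The same statistics arise if we first measure $j_{\mathbf n}$ on each atom, with results $\mu_i$. Each $\mu_i$ is then replaced independently, with probability $p$, by a sample of $j_{\mathbf n}$ in the state $\chi$. Given the $\mu_i$, the outputs $X_i$ are independent, even if the input was entangled.

For $p>\frac12$, choose $\mathbf n$ such that the variance of $j_{\mathbf n}$ in $\chi$ is at least $j/3$. Then $\mathrm{Var}X_i\ge j/6$ for all inputs. Equation (B4), together with $D\le(2j+1)N$, gives (16).

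For $p\le\frac12$, we can take $x_i^*=\mu_i$. Then $M^*$ is the input value $M$ of $J_{\mathbf n}$. Equations (B2) and (B3) give, for every $\mathbf n$,

$$
\Lambda_N^\dagger(\Pi_y)\le\varphi(J_{\mathbf n}),\qquad\Lambda_N^\dagger(1-P_0)\ge c_1\,\mathbb 1[J_{\mathbf n}\ne0], \tag{B5}
$$

where $\varphi(0)=1$ and $\varphi(M)=\min\{1,R_1y/\sqrt{|M|}\}$ otherwise.

The left-hand sides do not depend on $\mathbf n$, so we may average over all directions. By Schur's lemma, the average of $f(J_{\mathbf n})$ on the spin-$S$ subspace is $(2S+1)^{-1}\sum_{M=-S}^Sf(M)$. For $f=\varphi$, this is at most one, and also at most

$$
\frac{1+4R_1y\sqrt S}{2S+1}\le\frac{4R_1y}{\sqrt{2S+1}} .
$$

For the indicator function, it is $2S/(2S+1)$, which is at least $\frac23$ when $S\ge1$. This proves (16). All cases are covered by

$$
R=\max\left\{4R_1,\ C_0\sqrt{24j(2j+1)}\right\},\qquad c=\min\left\{\tfrac23c_1,\ \tfrac1{24j}\right\}.
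$$

### B.3 Arbitrary channels for $j=\frac12$

Any qubit channel acts as $\Lambda^\dagger(\mathbf n'\cdot\mathbf j)=\mathbf f\cdot\mathbf n'+(T\mathbf n')\cdot\mathbf j$, with a real vector $\mathbf f$ and a real matrix $T$. Suppose first that $T$ is invertible. For every unit vector $\mathbf n$, there is then a unit vector $\mathbf n'$ with $T\mathbf n'=\nu\mathbf n$ and $\nu>0$.

Measuring $j_{\mathbf n'}$ after the channel is equivalent to measuring $j_{\mathbf n}$ before it, with result $\mu$, and reporting $+\frac12$ with probability $\frac12+\mathbf f\cdot\mathbf n'+\nu\mu$. This probability increases with $\mu$. The most probable output can therefore be chosen either equal to $\mu$ or independent of $\mu$.

Accordingly, $M^*=M$ or $M^*=\pm N/2$, and in both cases $|M^*|\ge|M|$. Hence (B5) holds for every $\mathbf n$, and (16) follows by the same average.

If $T$ is singular, mixing $\Lambda$ with a sufficiently small amount of the identity channel makes it invertible. The constants do not depend on the channel, so (16) follows by continuity.
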